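\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,bottom=3cm,top=3cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}
\newcommand{\ns}{{}^{\ast}}
\DeclareMathOperator{\st}{st}

\begin{document}

\title[A nonlinear Rado theorem]{A Rado theorem for Diophantine equations with two nonlinear variables}
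\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05D10, 11D99; Secondary 11B30, 11U10}
\keywords{Diophantine equation, partition regular, Rado condition, $p$-adic integers, nonstandard analysis}

\begin{abstract}
Barrett, Lupini, and Moreira found necessary conditions of Rado type for a Diophantine equation to be partition regular, and showed that they are sufficient for certain quadratic equations. We obtain finer conditions by looking beyond the leading terms, at the real place and at every prime.

We prove that these conditions are necessary and sufficient for every equation $F(x,y)+c_1z_1+\cdots+c_kz_k=0$ with $k\geq 2$, where $F$ is an integer polynomial of arbitrary degree. In particular, partition regularity is decidable for such equations. For $k=1$ the conditions remain necessary, but they are not sufficient.
\end{abstract}

\maketitle

\section{Introduction}

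A Diophantine equation is \emph{partition regular} if, however $\N$ is colored with finitely many colors, it has infinitely many monochromatic solutions. The first example was Schur's equation $x+y=z$ \cite{Schur}. Rado \cite{Rado} then proved that a homogeneous linear equation with nonzero coefficients is partition regular exactly when some nonempty set of its coefficients sums to zero.

Much less is known about nonlinear equations. Partition regularity was proved for $x-y=z^2$ by Bergelson \cite{Bergelson96}, for $xy=z_1+z_2$ by Bergelson \cite{Bergelson10} and Hindman \cite{Hindman}, and for $x^2-y^2=z$ by Moreira \cite{Moreira}. It fails for $x+y=z^2$ \cite{CGS}. Criteria of Rado type for diagonal equations are due to Chow, Lindqvist, and Prendiville \cite{CLP}, Prendiville \cite{Prendiville}, and Chapman and Chow \cite{CC}. Farhangi and Magner \cite{FM} treated many of the equations $cx^my^n=az_1+bz_2$.

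General necessary conditions were found by Di Nasso and Luperi Baglini \cite{DLB} and strengthened by Barrett, Lupini, and Moreira \cite{BLM}; see also \cite{ALB,LBV,DLMRV}. The maximal and minimal Rado conditions of \cite{BLM} describe how the leading terms of an equation can cancel. The minimal condition is available when the polynomial $\tilde P(w)=P(w,\ldots,w)$ splits over $\Z$. It is shown in \cite{BLM} that these conditions characterize partition regularity for $x^2-xy+ax+by+cz$ and $x^2-y^2+ax+by+cz$, provided that $abc=0$ or $a+b+c=0$.

In this work we determine exactly which equations
\[
F(x,y)+c_1z_1+\cdots+c_kz_k=0,\qquad k\geq2,
\]
are partition regular. There is no restriction on the degree or shape of $F$, on the coefficients, or on $\tilde P$. The answer consists of one real condition and one condition at each prime. The real condition forces $F$ to be linear in $x$, in $y$, or along the diagonal. The $p$-adic condition concerns the zeros of $\tilde P$ in $\Z_p$, and at a multiple zero it depends on terms of higher order. The latter phenomenon gives a necessary condition for polynomials in any number of variables.

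For $k=1$, which is the setting of the quadratic equations in \cite{BLM}, we prove only necessity. In particular, we do not decide the six families in three variables left open there. We do show that they are partition regular once $z$ is replaced by two linear variables whose coefficients have the same sum.

Section \ref{S:main} contains the statements, and Section \ref{S:nec} proves necessity by the method of \cite{DLB,BLM}. In Section \ref{S:local} we solve the equation in measurable colorings of the $p$-adic and profinite integers. Section \ref{S:global} transfers these solutions to $\N$. Both sections use, in a limit form, the Fourier-analytic structure of the color classes, which was applied to related equations in \cite{Prendiville}. The proofs are completed in Section \ref{S:app}.

\section{Main results}\label{S:main}

We write $\N=\{1,2,\ldots\}$. The variables in a monochromatic solution need not be distinct. A polynomial $P$ with $\tilde P=0$ is therefore partition regular, and we exclude this case from now on. A monomial is \emph{mixed} if it involves at least two variables.

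\begin{theorem}\label{T:second}
Let $P\in\Z[x_1,\ldots,x_n]$ be partition regular, where $n\geq2$. For every prime $p$ there is a zero $w\in\Z_p$ of $\tilde P$ for which one of the following holds:
\begin{enumerate}
\item a nonempty proper subfamily of the numbers $\frac{\partial P}{\partial x_i}(w,\ldots,w)$ has sum zero;
\item the multiplicity of $w$ exceeds the degree of some mixed monomial of $P(w+X_1,\ldots,w+X_n)$.
\end{enumerate}
\end{theorem}

Thus, in contrast with the linear case, it is not enough that all the linear coefficients sum to zero. Apart from the proof of this theorem, we will always consider
\begin{equation}\label{E:P}
P=F(x,y)+c_1z_1+\cdots+c_kz_k,\qquad F\in\Z[x,y],\quad c_i\in\Z\setminus\{0\}.
\end{equation}
We assume that $\deg F\geq2$ and that neither $F_x$ nor $F_y$ is a nonzero constant. Nothing is lost: linear equations are covered by \cite{Rado}, and if $F=g(x)+By$ then $y$ can be listed among the $z_i$. The letter $I$ denotes a nonempty subset of $\{1,\ldots,k\}$. We put $c_I=\sum_{i\in I}c_i$ and $c=c_1+\cdots+c_k$.

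\begin{definition}
The polynomial $P$ satisfies the \emph{real Rado condition} if, after possibly exchanging $x$ and $y$, the polynomial $F$ has one of the forms
\begin{itemize}
\item[(I)] $F=f(x)y+g(x)$ with $\deg f\geq1$,
\item[(II)] $F=f(y-x)x+g(y-x)$ with $\deg f\geq1$,
\item[(III)] $F=\kappa x+g(y-x)$ with $\kappa\in\Z$ and $\deg g\geq2$,
\end{itemize}
and $ac_i<0$ for some $i$. Here $at^d$ is the leading term of $f(t)$ in (I) and (II), and of $g(t)$ in (III).
\end{definition}

\begin{definition}
Let $w\in\Z_p$ be a zero of $\tilde P$ of multiplicity $m$. Put
\[
G(X,Y)=F(w+X,w+Y)-F(w,w),
\]
and let $AX+BY$ be the linear part of $G$. We call $w$ \emph{admissible} if one of the following holds.
\begin{itemize}
\item[(L1)] Among the nonzero members of $A,B,c_1,\ldots,c_k$, a nonempty proper subfamily has sum zero.
\item[(L2)] We have $A+B+c=0$ and, after possibly exchanging $x$ and $y$, $F$ has the form (I). Moreover, if $j$ is the order of $f-f(w)$ at $w$, then
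\[
A=0,\qquad\text{or}\qquad B=0\text{ and }m\geq j+1,\qquad\text{or}\qquad m\geq j+2.
\]
\item[(L3)] We have $A=B=0$ and, for one of the pairs $(T,U)=(X,Y)$, $(Y,X)$, $(Y-X,X)$,
\[
G=T^l\bigl(bU^j+O(U^{j+1})+O(T)\bigr)\qquad\text{with }b\neq0,\ l\geq1.
\]
Moreover, for some $I$ with $c_I\neq0$, either $T\in\{X,Y\}$, $l=1$, and $-b/c_I$ is a $j$-th power in $\Q_p$, or $T=Y-X$ and $-b/c_I$ is a $\gcd(l,j-1)$-th power in $\Q_p$.
\end{itemize}
We say that $P$ satisfies the \emph{$p$-adic Rado condition} if $\tilde P$ has an admissible zero in $\Z_p$.
\end{definition}

\begin{theorem}\label{T:main}
Let $P$ be as in \eqref{E:P}, with $k\geq2$. Then $P$ is partition regular if and only if one of the following holds:
\begin{enumerate}
\item $\tilde P$ has a zero in every $\Z_p$ and, for some $I$, either $c_I=0$ or $F(t,t)+c_It$ is constant;
\item $P$ satisfies the real Rado condition, and the $p$-adic Rado condition for every prime $p$.
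\end{enumerate}
The ``only if'' part also holds for $k=1$.
\end{theorem}

Alternative (1) accounts for the solutions with $x=y$. In alternative (2), the zero $w$ and the reason for its admissibility may vary with $p$.

\begin{corollary}\label{C:quad}
Let $k\geq2$, and let $Q(x,y)$ be an integer quadratic form divisible by $x-y$ but not by $(x-y)^2$, such as $x^2-xy$ or $x^2-y^2$. For $\alpha,\beta\in\Z$, the polynomial $Q+\alpha x+\beta y+\sum c_iz_i$ is partition regular if and only if $\alpha+\beta=0$ or $c_I\in\{0,-\alpha,-\beta,-\alpha-\beta\}$ for some $I$.
\end{corollary}

\begin{corollary}\label{C:dec}
Partition regularity is decidable for the polynomials \eqref{E:P} with $k\geq2$.
\end{corollary}

\begin{example}
For $m\geq2$, the equation $z_1+z_2=3x-y+x(y-x)+x^m$ is partition regular if and only if $m\geq3$. Indeed, $\tilde P=w^m$, and only (L2) can apply. The equation $z_1+z_2=xy(x-y)+x-y$ is not partition regular, as it fails the real Rado condition.

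Both negative examples satisfy the two conditions of \cite{BLM}. For the first, use the leading terms $xy-z_1-z_2$ and the whole linear part. For the second, use $x^2y-xy^2$ and $x-y$.
\end{example}

\begin{remark}
The restriction $k\geq2$ is needed. The equation $z=(y-x)^3$ satisfies (2), but it is not partition regular. Indeed, an indiscernible solution (see below) would consist of cubes, and their cube roots would satisfy $\zeta=\eta^3-\xi^3$, contrary to Lemma \ref{L:real}(b).

The case $k=1$ also contains problems of Chowla type. If $f$ is nonconstant, with positive leading coefficient and $f(0)=1$, then $z=f(x)y$ satisfies (2). Its partition regularity would imply that the Liouville function equals $1$ at infinitely many values of $f$, which is part of a conjecture in \cite{CFMRS}. Likewise, a third nonlinear variable brings in Pythagorean triples: by Lemma \ref{L:real}(b), the equation $z_1+z_2=2x+(x^2+y^2+u^2)(x^2+y^2-u^2)^2$ is partition regular if and only if $x^2+y^2=u^2$ is.
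\end{remark}

\begin{problem}
Is condition (2) sufficient when $k=1$ and $F$ is quadratic?
\end{problem}

We work in a $\mathfrak c^+$-saturated nonstandard extension. In $\ns\R$ and $\ns\Q_p$, we write $u\approx v$ if $u-v$ is infinitesimal, $u\simeq v$ if $u/v\approx1$, and $u\asymp v$ if $u/v$ is finite and not infinitesimal. The symbols $O$ and $o$ refer to finite and infinitesimal ratios. Two hypernatural numbers are \emph{indiscernible}, written $\xi\sim\eta$, if they belong to the same sets $\ns E$, $E\subseteq\N$. A polynomial is partition regular if and only if it has a zero with infinite indiscernible coordinates \cite{DLB,BLM}. We will repeatedly use the following consequence of the definition:
\begin{equation}\label{E:cpt}
\text{if $\xi\sim\eta$ and $h$ maps $\N$ to a compact Hausdorff space, then }\st h(\xi)=\st h(\eta).
\end{equation}

\section{Necessity of the Rado conditions}\label{S:nec}

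Part (b) of the first lemma and part (a) of the second are well known; compare \cite{DLB,LBV,DLMRV}. The remaining parts use colorings by digits and fractional parts, in the spirit of Straus \cite{Straus}.

\begin{lemma}\label{L:real}
Let $\xi\sim\eta$ be infinite.
\begin{itemize}
\item[(a)] If $h\colon\N\to\R$ and $h(\xi)-h(\eta)$ is finite, then it is infinitesimal.
\item[(b)] Each of $\xi/\eta$ and $\log\xi/\log\eta$ is infinitesimal, infinite, or $\approx1$.
\item[(c)] If $\xi<\eta$ and $\xi\simeq\eta$, then $\eta-\xi\not\asymp\xi^\beta$ for every $\beta\in\R$.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply \eqref{E:cpt} to $h$ modulo $M$, for each $M\in\N$. For (b), apply (a) to $\log$ and $\log\log$. In (c) only $0\leq\beta<1$ needs an argument. There we apply (a) to $n^{1-\beta}$, noting that $\eta^{1-\beta}-\xi^{1-\beta}\simeq(1-\beta)(\eta-\xi)\xi^{-\beta}$.
\end{proof}

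\begin{lemma}\label{L:padic}
Let $\xi_1\sim\cdots\sim\xi_n$ be infinite, let $w$ be their common standard part in $\Z_p$, and put $X_i=\xi_i-w$.
\begin{itemize}
\item[(a)] The ratio $v_p(X_1)/v_p(X_2)$ is infinitesimal, infinite, or $\approx1$. Either $v_p(X_1)-v_p(X_2)$ is infinite or $X_1\simeq X_2$. For every $N\in\N$, $X_1/X_2$ is an $N$-th power.
\item[(b)] If $X_1\simeq X_2$ and $X_1\neq X_2$, then $v_p(X_1-X_2)-\beta v_p(X_1)$ is infinite for every $\beta\in\Q$.
\item[(c)] Suppose that $X_1\simeq\cdots\simeq X_n$, that $\Phi_i\in\Q_p[t]$, and that $\sum\Phi_i(t)$ has order exactly $m$ at $0$. Then $\sum\Phi_i(X_i)$ is not $o(X_1^m)$.
\end{itemize}
\end{lemma}

\begin{proof}
The $X_i$ are nonzero infinitesimals. For (a), apply Lemma \ref{L:real}(a) to $v_p(u-w)$ and its logarithm, as functions of $u\in\N$. Then apply \eqref{E:cpt} to the unit part of $u-w$ and to its class modulo $N$-th powers.

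If the quantity in (b) were a finite number $e$, the digit of $u-w$ in position $\beta v_p(u-w)+e$ would distinguish $\xi_1$ from $\xi_2$.

For (c), let $\psi$ be a character of $\Q_p$ with kernel $\Z_p$. Choose $e\in\Z$ such that $\theta=p^{-mv_p(X_1)-e}$ satisfies $v_p(\theta\sum\Phi_i(X_1))=-1$. Applying \eqref{E:cpt} to $u\mapsto\psi(p^{-mv_p(u-w)-e}\Phi_i(u-w))$ for each $i$ gives
\[
\psi\Bigl(\theta\sum\Phi_i(X_i)\Bigr)\approx\psi\Bigl(\theta\sum\Phi_i(X_1)\Bigr).
\]
The right side is a primitive $p$-th root of unity. The left side would be $1$ if $\sum\Phi_i(X_i)=o(X_1^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:second}]
Take an infinite indiscernible solution, and let $w$ and $X_i$ be as in Lemma \ref{L:padic}. Then $\tilde P(w)=0$. The linear coefficients of those $X_i$ which have least valuation sum to zero, by Lemma \ref{L:padic}(a). So if (1) fails, then $X_1\simeq\cdots\simeq X_n$.

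Let $\mu\leq\infty$ be the least degree of a mixed monomial. Replace each mixed monomial by the power of $X_1$ of the same degree. This gives polynomials $\Phi_i$ with $\sum\Phi_i(t)=\tilde P(w+t)$ and $\sum\Phi_i(X_i)=o(X_1^\mu)$, the last sum being $0$ if $\mu=\infty$. By Lemma \ref{L:padic}(c), the multiplicity of $w$ exceeds $\mu$.
\end{proof}

For the rest of this section, let $P$ be as in \eqref{E:P} with $k\geq1$. Suppose that $P$ is partition regular and that Theorem \ref{T:main}(1) fails. Fix an infinite indiscernible solution $\xi,\eta,\zeta_1,\ldots,\zeta_k$. Its standard parts give a zero of $\tilde P$ in every $\Z_p$. Hence no $c_I$ vanishes and no $F(t,t)+c_It$ is constant. With $\zeta=\max\zeta_i$, Lemma \ref{L:real}(b) gives
\begin{equation}\label{E:top}
F(\xi,\eta)\simeq-c_I\zeta
\end{equation}
for some $I$. If $\xi=\eta$, the same lemma shows that $F(t,t)$ has degree $1$ and leading coefficient $-c_I$, which is excluded. So $\xi\neq\eta$.

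\begin{proposition}\label{P:realnec}
The polynomial $P$ satisfies the real Rado condition.
\end{proposition}

\begin{proof}
We may assume that $\xi<\eta$. There are three cases.

Suppose that $\log\xi/\log\eta\approx0$. Then $F(\xi,\eta)\simeq f(\xi)\eta^e$, where $f(x)y^e$ is the leading term of $F$ in $y$. If $e\geq2$, then $\log\zeta/\log\eta\approx e$. If $e=0$, then $\log\zeta/\log\xi\approx\deg F$. Both are impossible, so $F$ has the form (I). The sign condition follows from \eqref{E:top}.

Suppose that $\log\xi/\log\eta\approx1$ and $\xi=o(\eta)$. Among the monomials of top degree, the one with the largest power of $\eta$ dominates $F(\xi,\eta)$. Then $\log\zeta/\log\eta\approx\deg F$, which is impossible.

Finally, suppose that $\xi\simeq\eta$, and expand $F$ in $\xi$ and $s=\eta-\xi$. By Lemma \ref{L:real}(c), $s$ is infinite and the ratio of two distinct monomials is infinite or infinitesimal. So one monomial dominates, and it is $\asymp\zeta$. Since $\log\zeta/\log\xi$ is finite, its standard part is at most $1$. Thus, with $\beta=\st(\log s/\log\xi)$, every monomial $\xi^is^j$ that occurs has $i+j\beta\leq1$. Hence $F=f(s)\xi+g(s)$. If $\deg f\geq1$, then $\beta=0$ and the dominant term is $as^d\xi$, which gives (II). If $f=\kappa$ is constant, the term $\kappa\xi$ cannot dominate, since then $\kappa+c_I=0$. So the leading term of $g$ dominates, which gives (III). In both cases \eqref{E:top} gives the sign condition.
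\end{proof}

\begin{proposition}\label{P:padicnec}
For every prime $p$, the common standard part $w\in\Z_p$ is admissible.
\end{proposition}

\begin{proof}
Put $X=\xi-w$, $Y=\eta-w$, and $Z_i=\zeta_i-w$, so that $G(X,Y)+\sum c_iZ_i=0$.

Suppose first that $(A,B)\neq(0,0)$. Among the variables with nonzero linear coefficient, let $D$ have least valuation. Let $\sigma$ be the sum of the coefficients of those with the same valuation as $D$. We claim that $\sigma=0$. If $AB\neq0$, this is clear because the nonlinear terms are $o(D)$. If $A=0$, the nonlinear terms equal $G(X,0)+o(D)$. Then $\sigma\neq0$ would give $D\asymp X^e$ with $e\geq2$, contrary to Lemma \ref{L:padic}(a). The case $B=0$ is symmetric.

So either (L1) holds, or $A+B+c=0$ and all variables with nonzero coefficient are $\simeq D$. In the latter case $m\geq2$. Since $\deg\tilde P\leq1$ for the forms (II) and (III), $F$ has the form (I). Write $G=f_0(X)Y+g_0(X)$. If $A=0$, then (L2) holds. If $AB\neq0$, the proof of Theorem \ref{T:second} gives $m>j+1$. If $B=0$, then
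\[
g_0(X)+\sum c_iZ_i=-f_0(X)Y=o(X^j),\qquad g_0(t)+ct=\tilde P(w+t)-tf_0(t).
\]
If $m\leq j$, the last polynomial has order $m$, contrary to Lemma \ref{L:padic}(c). So (L2) holds again.

Now suppose that $A=B=0$. Let $Z$ be one of the $Z_i$ of least valuation, so that $G(X,Y)\simeq-c_IZ$ for some $I$. We may assume that $v_p(X)\leq v_p(Y)$. As $v_p(Z)\geq2v_p(X)+O(1)$, the ratio $v_p(Z)/v_p(X)$ is infinite.

If $v_p(Y)/v_p(X)$ is infinite, then $G(X,Y)\simeq bY^lX^j$, where the monomial is chosen with least $l$ and then least $j$. Since $v_p(Z)/v_p(X)$ is infinite, $l\geq1$. Since $v_p(Z)/v_p(Y)\approx l$, we get $l=1$. Both $-bX^jY/(c_IZ)\approx1$ and $Y/Z$ are $j$-th powers, and hence so is $-b/c_I$.

If $v_p(Y)/v_p(X)\approx1$ and $Y=o(X)$, a single monomial dominates. Then $v_p(Z)/v_p(X)$ is finite, a contradiction.

It remains to consider $X\simeq Y$. Put $T=Y-X\neq0$. By Lemma \ref{L:padic}(b), a single term $bT^lX^j$ dominates $G$. As $v_p(Z)/v_p(X)$ is infinite, $l\geq1$ and $v_p(T)/v_p(X)$ is infinite. So this term has least $l$ and then least $j$. Both $-bT^lX^j/(c_IZ)$ and $X/Z$ are $N$-th powers for all $N\in\N$. Taking $N=\gcd(l,j-1)$ gives (L3).
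\end{proof}

\section{Partition regularity over the \texorpdfstring{$p$}{p}-adic integers}\label{S:local}

In this section and the next, $k\geq2$ and no $c_I$ vanishes. We write $\T=\R/\Z$ and $e(t)=e^{2\pi it}$. Groups carry Haar measure, of total mass one when they are compact. The support of a function or set means its essential support.

Let $\gamma_1,\ldots,\gamma_k$ be bounded functions of compact support on one of the abelian groups below. We write $[\gamma_1,\ldots,\gamma_k]$ for the density of the image of $\prod\gamma_i(z_i)\,dz_i$ under the map $-\sum c_iz_i$, and $[\gamma]=[\gamma,\ldots,\gamma]$. This is a convolution of at least two bounded functions, so it is continuous and its Fourier transform is integrable. It is here that $k\geq2$ is used.

Let $R$ be a product of rings $\Z_p$ over distinct primes, for instance $\Zh$. Its dual $\widehat R$ is a subgroup of $\Q/\Z$. Define
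\begin{equation}\label{E:Lambda}
\Lambda_R(\alpha,\beta,\gamma_1,\ldots,\gamma_k)=\iint\alpha(x)\beta(y)[\gamma_1,\ldots,\gamma_k](F(x,y))\,dx\,dy
=\sum_{\theta\in\widehat R}S(\theta)\prod_i\widehat\gamma_i(c_i\theta),
\end{equation}
where $S(\theta)=\iint\alpha(x)\beta(y)e(\theta F(x,y))$ and $\widehat\gamma(\theta)=\int\gamma(z)e(\theta z)$. If $|\gamma_i|\leq1$, then $\sum_\theta\prod_i|\widehat\gamma_i(c_i\theta)|$ is bounded in terms of the $c_i$ alone, by Parseval's identity. The form $\Lambda_R$ integrates the product of its arguments against a finite measure on the solutions of $P=0$. This measure has marginals of bounded density, and it is a product over the primes. By continuity, for nonnegative functions,
\begin{equation}\label{E:supp}
\Lambda_R(\alpha,\beta,\gamma,\ldots,\gamma)>0\quad\text{if $[\gamma](F(x,y))>0$ for some $x\in\operatorname{supp}\alpha$, $y\in\operatorname{supp}\beta$.}
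\end{equation}

\begin{definition}
A \emph{fractional coloring} is a tuple $\phi=(\phi_1,\ldots,\phi_r)$ of nonnegative measurable functions with sum $1$. We say that $P$ is \emph{regular over $R$} if every fractional coloring of $R$ has a color $\nu$ with $\Lambda_R(\phi_\nu,\ldots,\phi_\nu)>0$.
\end{definition}

It is enough to check this for measurable partitions $E_1,\ldots,E_r$, by choosing at each point a color with $\phi_\nu\geq1/r$. For fixed $r$, the fractional colorings of a compact metrizable group form a compact metrizable space in the weak topology.

We use Weyl's theorem in the following form; see \cite[Section 1.1]{Tao}, or the abelian case of \cite[Theorem 8.6]{GT} and its erratum.

\begin{lemma}\label{L:Weyl}
Let $N_1,\ldots,N_s\in\ns\N$ be infinite, and let $Q(n_1,\ldots,n_s)$ be a polynomial of finite degree with coefficients in $\ns\T$. Suppose that the average of $e(Q)$ over $\prod[1,N_i]$ is not infinitesimal. Then the coefficient of each nonconstant monomial $\prod n_i^{d_i}$ is within $O(\prod N_i^{-d_i})$ of a standard rational.

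If $s=2$ and the average of $\alpha(n_1)\beta(n_2)e(Q)$ is not infinitesimal, with $\alpha,\beta$ internal and bounded, the same conclusion holds for the mixed monomials.
\end{lemma}

The second assertion follows from the first by two applications of the Cauchy--Schwarz inequality, which lead to the phase $Q(n_1,n_2)-Q(n_1',n_2)-Q(n_1,n_2')+Q(n_1',n_2')$. For averages over $\ns R$, with coefficients in $\ns\widehat R$, we may take the $N_i$ to be arbitrarily large periods. The conclusion is then that the coefficients in question are standard.

\begin{lemma}\label{L:positive}
Let $\gamma\geq0$ be bounded on a compact group on which multiplication by each $c_i$ is injective with open image. Let $(q_1,\ldots,q_k)$ be a random tuple with absolutely continuous marginals. Almost surely, $\prod\gamma(q_i)>0$ implies $[\gamma](-\sum c_iq_i)>0$.

In $\R$ or $\Z_p$, we have $[1_E](-\sum c_iq_i)>0$ whenever all $q_i$ are density points of $E$.
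\end{lemma}

\begin{proof}
Up to a positive constant, $[\gamma](-\sum c_iq_i)$ is the integral of $\prod\gamma(q_i+u_i)$ over the group of solutions of $\sum c_iu_i=0$. Let $\mathcal E$ be the event that the implication fails. By continuity of translations in $L^1$, the function $u\mapsto\E\,1_{\mathcal E}\prod\gamma(q_i+u_i)$ is continuous. It is nonnegative with integral zero, so it vanishes at $0$. Thus $\mathcal E$ is null. For the last assertion, integrate over a small ball of $u$'s.
\end{proof}

\begin{proposition}\label{P:product}
Suppose that $F_{xy}\neq0$.
\begin{itemize}
\item[(a)] If $P$ is regular over $R$, the fractional $r$-colorings of $R$ can be split into finitely many Borel pieces with the following property. Whenever $\phi^1,\ldots,\phi^{k+2}$ lie in one piece, $\Lambda_R(\phi^1_\nu,\ldots,\phi^{k+2}_\nu)>0$ for some $\nu$.
\item[(b)] If $P$ is regular over every $\Z_p$, then it is regular over $\Zh$.
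\end{itemize}
\end{proposition}

\begin{proof}
By Lemma \ref{L:Weyl}, $S(\theta)\to0$ as the order of $\theta$ tends to infinity, uniformly for $|\alpha|,|\beta|\leq1$. Each term of the series \eqref{E:Lambda} depends on finitely many Fourier coefficients. Hence $\Lambda_R$ is jointly weakly continuous on bounded sets, and (a) follows by compactness.

A fractional coloring of $R_1\times R_2$ assigns to each point of $R_2$ a fractional coloring of $R_1$. Color that point by the piece given by (a). Fubini's theorem then shows that regularity over $R_1$ and over $R_2$ implies regularity over $R_1\times R_2$.

Finally, fix $r$. If $M$ is large and $R_1=\prod_{p>M}\Z_p$, the nonzero frequencies contribute less than $r^{-k-2}$ to \eqref{E:Lambda}. So $\Lambda_{R_1}$ is positive on functions with values in $[0,1]$ and mean at least $1/r$. Given a fractional $r$-coloring of $\Zh$, color each point of $R_2=\prod_{p\leq M}\Z_p$ by a color of mean at least $1/r$ on its fiber. Regularity over $R_2$ gives (b).
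\end{proof}

We next describe the limit of \eqref{E:Lambda} on infinitesimal balls around a zero $w$ of $\tilde P$. Either let $R=\Z_p$ and $\mathcal O=\Q(w)\cap\Z_p$, or let $R=\Zh$, $w\in\Z$, and $\mathcal O=\Z$. Let $\mathbb F$ be the fraction field of $\mathcal O$. Since $\widehat R$ is a divisible module over the principal ideal domain $\mathcal O$, we can write $\ns\widehat R=\widehat R\oplus W$. The module $W$ is divisible and torsion-free, so it is an $\mathbb F$-vector space.

For a countable subspace $V\subseteq W$ with dual $K$, put $\mathcal G=R\times K$ and
\[
\iota_1\colon\ns R\to\mathcal G,\qquad\iota_1(X)=\bigl(\st X,\ v\mapsto\st e(vX)\bigr).
\]
We call a map from $\ns R$ to a compact group \emph{equidistributed} if it carries the Loeb measure to Haar measure. The image of the Loeb measure on an internal set, with indicator function $\alpha$, then has a density $\alpha^\flat$ with values in $[0,1]$.

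\begin{lemma}\label{L:model}
Let $Q\in\ns R[X,Y]$ have finite degree, no constant term, and linear part $A_0X+B_0Y$ with $A_0,B_0\in\mathcal O$. Suppose that some coefficient of $Q$ lies in $\mathcal O\setminus\{0\}$. Fix finitely many internal measurable subsets of $\ns R$. Then there are $V$ as above, a compact metrizable group $L$, and an equidistributed map $\iota=(\iota_1,\iota_2)\colon\ns R\to\mathcal G\times L$, with $\iota(0)=0$, such that the following hold.
\begin{itemize}
\item[(i)] The product of $v\in V$ with any mixed coefficient of $Q$ is standard.
\item[(ii)] We have $\iota_1(Q(X,Y))=\Delta(\iota X,\iota Y)$, where $\Delta(q,q')=A_0q_1+B_0q_1'+\delta$. Here $q_1,q_1'$ are the $\mathcal G$-coordinates, and $\delta$ is a continuous function of the $R\times L$-coordinates which vanishes at the origin.
\item[(iii)] If $\alpha,\beta,\gamma$ are indicator functions of the given sets, then
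\[
\iint\alpha(X)\beta(Y)[\gamma](Q(X,Y))\,dX\,dY\approx\iint\alpha^\flat(q)\beta^\flat(q')[\bar\gamma](\Delta(q,q'))\,dq\,dq',
\]
where $\bar\gamma$ is the average of $\gamma^\flat$ over $L$.
\end{itemize}
\end{lemma}

\begin{proof}
Define $S(\theta)$ with $Q$ in place of $F$. If $\theta-\theta'\notin\widehat R$, then $e(\theta Q)$ and $e(\theta'Q)$ have infinitesimal inner product, by Lemma \ref{L:Weyl}. By Bessel's inequality, the $\theta$ with $S(\theta)\not\approx0$ lie in countably many cosets of $\widehat R$. Let $V$ be spanned by their $W$-components, for all choices of $\alpha,\beta$. Then (i) follows from the second part of Lemma \ref{L:Weyl}.

Let $V^+\subseteq W$ be a countable group containing the $W$-components of the products of elements of $V$ with coefficients of $Q$. With $D=\deg Q$, let $L$ be the dual of $(V^+)^{D-1}$, and let $\iota_2(X)$ be the character
\[
(v_2,\ldots,v_D)\mapsto\st e(v_2X^2+\cdots+v_DX^D).
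\]
Then $\iota$ is equidistributed by Lemma \ref{L:Weyl}. For $\theta\in\widehat R\oplus V$, each nonlinear monomial of $Q$ contributes to $\st e(\theta Q)$ a locally constant function of $(\st X,\st Y)$, equal to $1$ at the origin, times a character of $\iota_2X$ or $\iota_2Y$. These contributions are multiplicative in $\theta$, so they define $\delta$.

For each real $\varepsilon>0$, the internal set $\{\theta:|S(\theta)|>\varepsilon\}$ is countable and hence finite. The other frequencies contribute $O(\varepsilon)$ to the series \eqref{E:Lambda}. So the standard part of that series is the sum of the standard parts of its terms over $\widehat R\oplus V$. This is the Fourier expansion of the right side of (iii).
\end{proof}

We will apply the lemma to $Q=G(t_1X,t_2Y)/t_3$ and to the color classes rescaled by $x=w+t_1X$, $y=w+t_2Y$, $z_i=w+t_3Z_i$. If the right side of (iii) is positive for a color class $E$, then $\Lambda_R(1_E,\ldots,1_E)>0$ by transfer. Fix $t\in\ns\N$ divisible by every standard integer.

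\begin{proposition}\label{P:L1}
If $w$ satisfies \textup{(L1)}, then $P$ is regular over $R$.
\end{proposition}

\begin{proof}
Suppose that a measurable partition shows otherwise. Apply Lemma \ref{L:model} with $t_1=t_2=t_3=t$. This gives a fractional coloring $\phi$ of $R\times K\times L$, and $\delta$ takes values in $K$. Write $a_1,\ldots,a_{k+2}$ for $A,B,c_1,\ldots,c_k$, and let $\widehat\phi_\nu(X,\eta;v)$ be the Fourier coefficient of $\phi_\nu(X,\cdot,\eta)$ at $v\in V$. Consider
\[
\Sigma=\sum_{v\in V}\langle v,\delta\rangle\prod_i\widehat\phi_\nu(X_i,\eta_i;a_iv).
\]
This is the integral of $\prod\phi_\nu(X_i,\kappa_i,\eta_i)$ over the solutions of $\sum a_i\kappa_i+\delta=0$ in $K$, so $\Sigma\geq0$. By (iii), for every $\nu$ we have $\Sigma=0$ for almost all $(X_i)$ with $\sum a_iX_i=0$ and almost all $(\eta_i)\in L^{k+2}$.

Let $J$ index the subfamily given by (L1), and fix $i_0\in J$. Then $|J|\geq2$, and $a_i\neq0$ for some $i\notin J$. Put $R_n=n!R$, and let $L_n$ be open neighborhoods of $0$ in $L$ shrinking to $0$. For large $n'>n$, choose independently and uniformly
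\[
X\in R_n,\qquad u_i\in R_{n'}\ (i\neq i_0),\qquad\eta_i\in L_n\ (i\in J),\qquad\eta_i\in L_{n'}\ (i\notin J).
\]
Define $u_{i_0}$ by $\sum a_iu_i=0$. Put $X_i=X+u_i$ for $i\in J$, and $X_i=u_i$ for $i\notin J$. The law of $(X_i)$ is absolutely continuous on the solution group. Hence $\E\Sigma=0$.

Let $\Phi^n(X)$ be the average of $\phi(X,\cdot,\eta)$ over $\eta\in L_n$. It is a random fractional coloring of $K$. Pass to a subsequence along which it converges in law to a random fractional coloring $\Phi$, and put $\Psi=\E\Phi$.

First let $n'\to\infty$. By continuity of translations in $L^1$, we may replace $X_i$ by $X$ for $i\in J$. Two factors with indices in $J$ then dominate the series, by Parseval's identity. We obtain
\[
0=\sum_v\E\Bigl(\langle v,\delta_0\rangle\prod_{i\in J}\widehat\phi_\nu(X,\eta_i;a_iv)\Bigr)\prod_{i\notin J}\widehat\Psi_\nu(a_iv),
\]
where $\delta_0$ is $\delta$ with the coordinates outside $J$ set to zero. Now let $n\to\infty$, so that $\delta_0\to0$. The expectations have $\ell^1$ norm at most $1$ as functions of $v$. The last product is independent of $n$ and tends to $0$ as $v$ leaves finite sets. So we may take the limit term by term:
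\[
0=\E\sum_v\prod_{i\in J}\widehat\Phi_\nu(a_iv)\prod_{i\notin J}\widehat\Psi_\nu(a_iv).
\]
Almost surely, $\Phi_\nu$ vanishes almost everywhere on $\{\Psi_\nu=0\}$. Hence, almost surely and for every $\nu$, the integral of $\prod\Phi_\nu(\kappa_i)$ over the solutions of $\sum a_i\kappa_i=0$ is zero.

This is impossible. By Rado's theorem over $\mathbb F$ \cite{Rado43} and compactness, there is a finite set $\mathcal D\subset\mathbb F^\times$ in which every $r$-coloring has a monochromatic solution of $\sum a_id_i=0$. For uniform $\kappa\in K$, every $d\kappa$ with $d\in\mathcal D$ is uniform. So for some solution $(d_i)$ and some $\nu$, we have $\prod\Phi_\nu(d_i\kappa)>0$ with positive probability. Lemma \ref{L:positive}, applied with the nonzero $a_i$ as coefficients, shows that the integral is positive.
\end{proof}

\begin{proposition}\label{P:L2}
If $w\in\Z_p$ satisfies \textup{(L2)}, then $P$ is regular over $\Z_p$.
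\end{proposition}

\begin{proof}
Write $G=f_0(X)Y+g_0(X)$. If $A=0$, then $F(w,z)=-cz$ for all $z$. Choose a color class with $w$ in its support, and let $z$ be a density point of it. Lemma \ref{L:positive} and \eqref{E:supp} apply.

Suppose that $m\geq j+2$. Apply Lemma \ref{L:model} with $t_1=t_2=t_3=t$. The coefficient of $X^jY$ in $Q$ is $t^j$ times a nonzero element of $\mathcal O$. By (i), $t^{j+1}V=0$. Since $Q(X,X)+cX=\tilde P(w+tX)/t$ is divisible by $t^{j+1}$, it is annihilated by $\iota_1$. As $\iota$ has dense image, $\Delta(q,q)=-cq_1$ for all $q$. Choose a color whose density $\gamma^\flat$ is nonzero. Almost every $q$ with $\gamma^\flat(q)>0$ lies in the support of $\gamma^\flat$ and has $[\bar\gamma](-cq_1)>0$, by Lemma \ref{L:positive}. By continuity, the right side of (iii) is positive.

Suppose that $B=0$ and $m\geq j+1$. Take $t_1=t_3=t$ and $t_2=1$. Now (i) gives $t^jV=0$. The polynomial $g_0(s)+cs=\tilde P(w+s)-sf_0(s)$ has order at least $j+1$. So $Q(X,0)+cX$ is divisible by $t^j$, and $\Delta(q,0)=-cq_1$. Choose a color class $E$ with $\gamma^\flat\neq0$. By transfer, $w$ lies in the support of $E$. The density $\beta^\flat$ is the indicator of $E-w$ in the $R$-coordinate, so its support contains $0$. We conclude as before.
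\end{proof}

The next lemma will be used at a prime and at the real place. Its proof is a graded version of the argument used for monomial equations in \cite{Bergelson10,Hindman,FM}.

\begin{lemma}\label{L:binomial}
Let $\mathbb D$ be $(0,1]$ or $\Z_p$, and let $j,M\in\N$. Suppose that $b\lambda^j=-c_I$, where $\lambda>0$ or $\lambda\in\Q_p^\times$, respectively. Let $\chi_1,\chi_2,\ldots$ be measurable $r$-colorings of $\mathbb D$. Then there are $m$, $m'>Mm$, a color $\nu$, and a solution of $bx^jy+\sum c_iz_i=0$ in which $x$, $y$, and the $z_i$ are density points of the color $\nu$ for $\chi_m$, $\chi_{m'}$, and $\chi_{m'+jm}$, respectively.
\end{lemma}

\begin{proof}
Let $\mathcal S$ be the multiplicative semigroup of monomials $\rho\tau^m$ in a variable $\tau$, with $\rho\in\Q_{>0}$ and $m\in\N$. We claim that every finite coloring of $\mathcal S$ has a monochromatic solution of $-c_Ix^jy+\sum c_iz_i=0$ with $\deg y>M\deg x$ and all $z_i$ of degree $\deg(x^jy)$. We use basic facts about $\beta\mathcal S$ from \cite{HS}.

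Let $E$ be a color class belonging to an idempotent in a minimal left ideal $\mathcal L$. The minimal system $\mathcal L$ has an invariant probability measure, which gives positive mass to $O=\overline E\cap\mathcal L$. The set $E$ contains all finite products of a sequence $(x_n)$. Two of the sets $(x_1\cdots x_n)^{-j}O$ intersect, so $O\cap x^{-j}O\neq\varnothing$ for some $x\in E$. Hence $E'=E\cap x^{-j}E$ is piecewise syndetic.

Thus a finite union of sets $\sigma^{-1}E'$ contains, for any finite $\mathcal D\subset\N$, a set $y_0\mathcal D$ with $\deg y_0>M\deg x$. Color $\mathcal D$ according to these sets. By Rado's theorem, if $\mathcal D$ is a long enough interval, we find in $E'$ a solution of $-c_Iy+\sum c_iz_i'=0$ whose entries have a common degree greater than $M\deg x$. Taking $z_i=x^jz_i'$ proves the claim.

By compactness, a finite subset of $\mathcal S$ suffices for $r$ colors. For almost every sufficiently small $\tau\in\mathbb D$, each of the finitely many points $\lambda\rho\tau^m$ lies in $\mathbb D$ and is a density point of its $\chi_m$-class. Color $\rho\tau^m$ by that class. Multiplying a monochromatic solution by $\lambda$ gives the result.
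\end{proof}

\begin{proposition}\label{P:L3}
If $w\in\Z_p$ satisfies \textup{(L3)}, then $P$ is regular over $\Z_p$.
\end{proposition}

\begin{proof}
We translate so that $w=0$ and $F=G$. Suppose first that $T=Y$; the case $T=X$ is symmetric. Let $N$ be an infinite power of $p$. Rescaling the color classes by $N^m$ gives, through the standard part map, a fractional coloring $\phi^{(m)}$ of $\Z_p$. If $m'>jm$, then
\[
Q=G(N^mX,N^{m'}Y)/N^{m'+jm}\equiv bX^jY\pmod N.
\]
In Lemma \ref{L:model}, (i) forces $V=0$. So the right side of (iii) is the form \eqref{E:Lambda} for $bX^jY$, evaluated at $\phi_\nu^{(m)},\phi_\nu^{(m')},\phi_\nu^{(m'+jm)},\ldots,\phi_\nu^{(m'+jm)}$. Let $\chi_m$ select a color with $\phi_\nu^{(m)}\geq1/r$. Lemmas \ref{L:binomial} and \ref{L:positive} and \eqref{E:supp} give $m,m',\nu$ for which this is positive.

Now suppose that $T=Y-X$. Write $G(X,X+T)=T^l(b(X)+O(T))$, where $b(X)=bX^j+O(X^{j+1})$. Let $\mathcal P$ be the open subgroup of $l$-th powers in $\Q_p^\times$. By hypothesis and B\'ezout's identity, there is $u\in\Q_p^\times$ with $-bu^j/c_I\in u\mathcal P$. Fix $M$ large, and put $C_n=up^{ln}(1+p^M\Z_p)\subset u\mathcal P$. Some color class $E$ has relative measure at least $1/r$ in infinitely many $C_n$, and we consider only these $n$. Fix a density point $X$ of $E$ in one of them, so small that $-b(X)/c_I\in u\mathcal P$.

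For large $n$, Hensel's lemma gives a ball $B_n$ which $T\mapsto-G(X,X+T)/c_I$ maps onto $C_n$, preserving relative measure. The radius of $B_n$ is a fixed multiple of its distance from $0$, and it tends to $0$. Let $\epsilon$ be a density point of $E$ so small that translation by $(c-c_I)\epsilon/c_I$ preserves $C_n$. By Lemma \ref{L:positive}, $[1_E]$ is positive at $-c_Iz-(c-c_I)\epsilon$ for every density point $z$ of $E$ in $C_n$. Hence $[1_E](G(X,X+T))>0$ on a subset of $B_n$ of relative measure at least $1/r$. Since $X$ is a density point, for large $n$ one such $T$ has $X+T$ in the support of $E$. Now apply \eqref{E:supp}.
\end{proof}

\section{Partition regularity over the natural numbers}\label{S:global}

This section is devoted to the following transference result.

\begin{proposition}\label{P:transfer}
Suppose that $\tilde P$ has a zero in every $\Z_p$, that $P$ satisfies the real Rado condition, and that $P$ is regular over $\Zh$. Then $P$ is partition regular.
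\end{proposition}

We argue by contradiction, and fix a coloring of $\N$ with only finitely many monochromatic solutions. Let $E_1,\ldots,E_r$ be the nonstandard extensions of its classes. We write $\Lambda=\Lambda_{\Zh}$.

Let $Z\in\ns\N$ be infinite. Let $\mathfrak M\subset\ns\T$ be the group of points within $O(1/Z)$ of a standard rational. Splitting off divisible subgroups, we have $\ns\T=\mathfrak M\oplus W'\oplus W''$, where $W'$ and $W''$ are $\Q$-vector spaces, $W'$ consists of infinitesimals, and $W''$ consists of standard elements. Let $V=V'\oplus V''$, with countable subspaces $V'\subseteq W'$ and $V''\subseteq W''$, and let $K$ be its dual. For $n\in\ns\Z$, let $\pi(n)\in K$ be the character $v\mapsto\st e(vn)$, and let $\bar n$ be the standard part of $n$ in $\Zh$. For $n=O(Z)$, put
\[
\iota(n)=(\st(n/Z),\pi(n),\bar n)\in\R\times K\times\Zh.
\]
The map $\iota$ carries the Loeb measure of $Z^{-1}$ times counting measure to Haar measure. So $E_\nu\cap[1,Z]$ has a density $\gamma_\nu$, and these densities form a fractional coloring of $(0,1]\times K\times\Zh$.

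\begin{lemma}\label{L:count}
Let $(x,y)$ be an internal random pair with $F(x,y)=O(Z)$. Suppose that
\[
S_\nu(\theta)=\E\,1_{E_\nu}(x)1_{E_\nu}(y)e(\theta F(x,y))
\]
is infinitesimal for all $\theta\notin\mathfrak M\oplus V$. Then, with respect to the Loeb measure,
\begin{equation}\label{E:zero}
\E\,1_{E_\nu}(x)1_{E_\nu}(y)[\gamma_\nu](\iota F(x,y))=0.
\end{equation}
\end{lemma}

\begin{proof}
Put $T(\theta)=Z^{-1}\sum_{z\in E_\nu\cap[1,Z]}e(\theta z)$. The integral $Z\int_{\ns\T}S_\nu(\theta)\prod T(c_i\theta)\,d\theta$ is $Z^{1-k}$ times the expected number of completions of $(x,y)$ to a solution in $E_\nu$ with $z_i\leq Z$. It is therefore infinitesimal. By Parseval's identity, $Z\int\prod|T(c_i\theta)|\,d\theta=O(1)$.

For real $\varepsilon>0$, the internal set $\{|S_\nu|>\varepsilon\}$ is covered by the countably many arcs $\theta_0+v+[-n/Z,n/Z]$, where $\theta_0\in\Q/\Z$, $v\in V$, and $n\in\N$. By saturation, finitely many suffice, and their complement contributes $O(\varepsilon)$. On these arcs the standard part of the integral is the corresponding part of the Fourier inversion integral for the left side of \eqref{E:zero}. Let $\varepsilon\to0$.
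\end{proof}

\begin{proof}[Proof of Proposition \ref{P:transfer} for the form \textup{(I)}]
Take $V=0$ and an infinite $N$. For $Z=N^m$, the construction above assigns to almost every $u\in(0,1]$ a fractional coloring $\gamma^{(m)}(u)$ of $\Zh$. Let $\chi_m(u)$ be its piece in Proposition \ref{P:product}(a). Apply Lemma \ref{L:binomial} with $b=a$, $j=d$, $M>\deg g$, and $I=\{i\}$, where $ac_i<0$. We obtain $m$ and $m'$ such that, on a set of real solutions of $au^du'+\sum c_i\zeta_i=0$ of positive measure, the colorings
\[
\gamma^{(m)}(u),\qquad\gamma^{(m')}(u'),\qquad\gamma^{(m'+dm)}(\zeta_i)\quad(1\leq i\leq k)
\]
all lie in one piece.

Let $x\in[1,N^m]$ and $y\in[1,N^{m'}]$ be independent and uniform, and let $Z=N^{m'+dm}$. Since $F$ contains the mixed term $ax^dy$, Lemma \ref{L:Weyl} shows that $S_\nu\approx0$ outside $\mathfrak M$. Moreover, $F(x,y)/Z\approx a(x/N^m)^d(y/N^{m'})$. So the left side of \eqref{E:zero} is the integral, over the real solutions, of $\Lambda$ evaluated at the $\nu$-th components of the displayed colorings. It is positive for some $\nu$, a contradiction.
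\end{proof}

\begin{proof}[Proof of Proposition \ref{P:transfer} for the forms \textup{(II)} and \textup{(III)}]
Here $\tilde P$ is linear, so it has an integer zero. After a translation we may assume that $F(0,0)=0$. Multiplying $P$ by $2$, we may assume that $a$ is even. Number the variables so that $ac_1<0$, and fix an infinite $Z$.

\emph{Step 1: random pairs.} In case (III), take $V=0$. In case (II), for each $s\in\Z$ with $f(s)\neq0$, consider the pair $(x,x+s)$ with $x$ uniform in $[1,Z]$. By Bessel's inequality, $S_\nu$ is infinitesimal outside countably many cosets of $\mathfrak M$. Choose $V$ so that Lemma \ref{L:count} applies for all these $s$ and all $\nu$.

Let $\psi_n\geq0$ be continuous functions on $K$ with $\psi_n(0)>0$ and with supports shrinking to $0$. In case (II), let $H_n\in\N$ be large, to be specified, and put $\varepsilon_n=H_n^{-d}$. In case (III), put $H_n=\lfloor Z^{1/d}\rfloor$ and $\varepsilon_n=1/(3n)$. Choose independently
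\[
x_0\in[\varepsilon_nZ,(1+1/n)\varepsilon_nZ],\qquad\sigma,\sigma'\in[1,H_n],
\]
each with probability proportional to $\psi_n\circ\pi$. Put $x=x_0+\sigma$ and $y=x_0+\sigma'$, and write $\E_n$ for the expectation. Then
\begin{equation}\label{E:vanish}
\lim_{n\to\infty}\E_n\,1_{E_\nu}(x)1_{E_\nu}(y)[\gamma_\nu](\iota F(x,y))=0.
\end{equation}
In case (II), this follows from \eqref{E:zero} for each value of $s=y-x$, since the event $f(s)=0$ has probability tending to $0$ if $H_n$ grows fast enough. In case (III), Lemma \ref{L:count} applies directly. Indeed, for fixed $x_0$ the coefficient of $\sigma\sigma'^{\,d-1}$ in $F(x,y)$ is $-da$, so $S_\nu\approx0$ outside $\mathfrak M$ by Lemma \ref{L:Weyl}.

The law of $x$ has a bounded density which depends only on $q=(\st(x/Z),\pi(x))$. Call it $\rho_n(q)$. Its support shrinks to $0$ in $\R\times K$. Let $\phi^n=\int\rho_n(q)\gamma(q,\cdot)\,dq$, a fractional coloring of $\Zh$.

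\emph{Step 2: the limit of the pairs.} In case (III), or if $\deg f\geq2$, put $V_0=0$ and $\Psi=0$. Otherwise $f(s)=as+f(0)$. In that case put $\Psi(u)=au^2/2+g'(0)u$, so that
\begin{equation}\label{E:flat}
F(x,y)=f(0)x+\Psi(y)-\Psi(x)+M(y-x),
\end{equation}
where the polynomial $M$ has no terms of degree less than $2$. Put $V_0=V$ if $M=0$, and $V_0=V'$ otherwise. Let $K_0$ be the dual of $V_0$, and let $\pi_0$ be the restriction of $\pi$ to $V_0$. To $x=x_0+\sigma$ we attach the point
\[
\omega(\sigma)=\bigl(\st(\sigma/H_n),\ \pi_0(\Psi(x)),\ \bar x\bigr)\in\Omega=[0,1]\times K_0\times\Zh.
\]
We claim that the $H_n$ can be chosen so that the following hold as $n\to\infty$, in probability with respect to $x_0$.
\begin{itemize}
\item[(A)] The law of $\omega(\sigma)$ given $x_0$ tends to the uniform measure on $\Omega$.
\item[(B)] For $v\in V\setminus V_0$ and $\theta\in\Q/\Z$, the expectation of $\alpha(\sigma)\beta(\sigma')e((\theta+v)F(x,y))$ given $x_0$ tends to $0$, uniformly for $|\alpha|,|\beta|\leq1$.
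\end{itemize}
In case (III) these are immediate. In case (II), fix $\psi_n$ and let $H_n\to\infty$. The mean of $\psi_n(\pi(\sigma))$ has a positive limit. The law of $(\pi(x_0),\bar x_0)$ does not depend on $H_n$, and $\st(vx_0)$ has no atoms for $v\neq0$.

For (A), approximate $\psi_n$ uniformly by combinations of characters $v'\in V$. We must then average
\[
e\bigl(i\sigma/H_n+\theta\sigma+v'\sigma+v\Psi(x_0+\sigma)\bigr),\qquad i\in\Z,\ \theta\in\Q/\Z,\ v\in V_0.
\]
If $v\neq0$, then apart from $i/H_n$ the coefficient of $\sigma$ is $avx_0$ plus a constant. Its standard part is almost surely irrational, so the average tends to $0$ by Lemma \ref{L:Weyl}. If $v=0$, then $\st v'$ is zero or irrational, so the average tends to $0$ unless $i=0$ and $\theta=0$.

For (B), we exhibit a mixed coefficient with irrational standard part. If $d\geq2$, the coefficient of $\sigma\sigma'^{\,d-1}$ is $-davx_0$ plus a constant plus a rational, which works almost surely. If $d=1$, then $M\neq0$ and $\st v$ is irrational, so we can use a mixed coefficient of $M(\sigma'-\sigma)$. All these estimates depend on $x_0$ only through $(\pi(x_0),\bar x_0)$. Dominated convergence and a diagonal choice of $H_n$ prove the claim.

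For each $x_0$, the color classes split the law of $\omega(\sigma)$ into $r$ measures on $\Omega$. Pass to a subsequence along which this random $r$-tuple converges in law. By (A), the limit is given by a random fractional coloring $\Phi$ of $\Omega$. Write $\Phi(\xi)$ for its fiber over $\xi\in[0,1]\times K_0$, and set $\Phi_\nu(\xi)=0$ for other $\xi\in\R\times K_0$. Then $\phi^n$ converges weakly to $\phi=\E\int\Phi(\xi)\,d\xi$.

Let $h$ be continuous on $\R\times K\times\Zh$. Let $h_0$, a function on $\R\times K_0\times\Zh$, be its average over the kernel of $K\to K_0$. We have
\begin{multline}\label{E:limit}
\lim_n\E_n\,1_{E_\nu}(x)1_{E_\nu}(y)h(\iota F(x,y))\\
=\E\iint_{\Omega^2}\Phi_\nu(u,\kappa,X)\,\Phi_\nu(u',\kappa',Y)\,h_0\bigl(a(u'-u)^d,\kappa'-\kappa,F(X,Y)\bigr).
\end{multline}
Indeed, the real coordinate of $\iota F(x,y)$ differs from $a\st((\sigma'-\sigma)/H_n)^d$ by an amount tending uniformly to $0$. By uniform approximation, we may take $h$ to be a polynomial in the real coordinate times a character $(v,\theta)$. If $v\notin V_0$, both sides vanish by (B). If $v=0$, the identity follows from the definition of $\Phi$. If $0\neq v\in V_0$, it follows in the same way from \eqref{E:flat}, because $\pi(x)\to0$ and $vM(y-x)\approx0$.

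\emph{Step 3: conclusion.} Fix $n_1,\ldots,n_k$ in the subsequence, and take
\[
h=[\rho_{n_1}\gamma_\nu,\ldots,\rho_{n_k}\gamma_\nu].
\]
This is at most a constant multiple of $[\gamma_\nu]$. By \eqref{E:vanish}, the right side of \eqref{E:limit} is zero. For $\tau\in\R\times K_0$ and functions $\beta_i\colon\Zh\to[0,1]$, define
\[
\Lambda_\tau(\beta_1,\ldots,\beta_k)=\E\int\Lambda\bigl(\Phi_\nu(\xi),\Phi_\nu(\xi+\tau),\beta_1,\ldots,\beta_k\bigr)\,d\xi.
\]
By continuity of translations in $L^1$, we have $\Lambda_\tau\to\Lambda_0$ as $\tau\to0$, uniformly in the $\beta_i$.

Let $q_i=(\zeta_i,\kappa_i)$ be independent, with densities $\rho_{n_i}$. If $n_2,\ldots,n_k$ are large compared with $n_1$, then $-a^{-1}\sum c_i\zeta_i>0$, because $ac_1<0$. Put
\[
\tau(q)=\Bigl(\bigl(-a^{-1}\textstyle\sum c_i\zeta_i\bigr)^{1/d},\ -\textstyle\sum c_i\kappa_i|_{V_0}\Bigr).
\]
Restrict \eqref{E:limit} to $u'>u$ and insert the definition of $h$. The substitution $\zeta=a(u'-u)^d$ has nonzero Jacobian, and the integrand is nonnegative. Hence
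\[
\Lambda_{\tau(q)}\bigl(\gamma_\nu(q_1,\cdot),\ldots,\gamma_\nu(q_k,\cdot)\bigr)=0\quad\text{almost surely.}
\]
As $n_1\to\infty$, $\tau(q)\to0$ uniformly. Averaging over the $q_i$, we find that $\Lambda_0(\phi^{n_1}_\nu,\ldots,\phi^{n_k}_\nu)\to0$. The form $\Lambda_0$ is weakly continuous in each argument separately. Letting $n_k,\ldots,n_1$ tend to infinity in this order gives $\Lambda_0(\phi_\nu,\ldots,\phi_\nu)=0$.

Almost surely and for almost every $\xi$, the function $\Phi_\nu(\xi)$ vanishes almost everywhere on $\{\phi_\nu=0\}$. Therefore $\Lambda(\Phi_\nu(\xi),\ldots,\Phi_\nu(\xi))=0$. This holds for every $\nu$, contradicting regularity over $\Zh$.
\end{proof}

\section{Applications}\label{S:app}

\begin{proof}[Proof of Theorem \ref{T:main}]
Necessity, for all $k\geq1$, is given by Propositions \ref{P:realnec} and \ref{P:padicnec}.

Suppose that (1) holds and $F(t,t)+c_It$ is constant. Then $\tilde P$ is linear with an integer zero. After setting $x=y$ and translating, we obtain a homogeneous linear equation to which Rado's theorem applies.

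Suppose that (1) holds and $c_I=0$, and fix $i\in I$. Set $y$ and the variables outside $I$ equal to $x$. Set $z_i=u'$ and the other variables in $I$ equal to $u$. The equation becomes $\tilde P(x)=c_i(u-u')$. Let $w\in\Zh$ be a zero of $\tilde P$, and choose an integer $x_0\equiv w\pmod{c_i}$. Then $q(n)=\tilde P(x_0+|c_i|n)/c_i$ is an integer polynomial with a root modulo every integer. By \cite{BLL}, for any set $\mathcal A$ of positive measure in an invertible probability-preserving system, the $n$ with $\mu(\mathcal A\cap T^{-q(n)}\mathcal A)>0$ form a syndetic set. Apply this to the product of the Furstenberg systems of the color classes of positive upper density. We obtain a set of $x$ of positive lower density such that $\tilde P(x)/c_i$ is a difference, in infinitely many ways, in each of these classes. One such $x$ lies in one of these classes. So $P$ is partition regular.

Now suppose that (2) holds and (1) fails, so that no $c_I$ vanishes. If $F_{xy}\neq0$, then $P$ is regular over every $\Z_p$ by Propositions \ref{P:L1}, \ref{P:L2}, and \ref{P:L3}. It is regular over $\Zh$ by Proposition \ref{P:product}, and partition regular by Proposition \ref{P:transfer}.

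If $F_{xy}=0$, the real Rado condition forces $F$ to be of the form (II), and equal to $a'(y^2-x^2)$ plus an affine function, with $a'\neq0$. Then $\tilde P$ has a single zero $w$, which is a simple integer zero, so (L2) cannot hold. If (L1) holds, Proposition \ref{P:L1} with $R=\Zh$ and Proposition \ref{P:transfer} apply. Otherwise $A=B=0$. Translating by $w$ and setting all $z_i$ equal gives $a'(y^2-x^2)+cz=0$. Moreira \cite{Moreira} proved that $a'(x^2-y^2)=\pm z$ is partition regular. Multiplying its solutions by $|c|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:quad}]
The polynomial $F$ has the form (II) with $d=1$. Exchanging $x$ and $y$ reverses the sign of $a$, so the real Rado condition holds. We have $\tilde P=(\alpha+\beta+c)w$. If $\tilde P=0$, both sides of the equivalence hold. Otherwise the only zero is $w=0$, where $(A,B)=(\alpha,\beta)$, and (L2) cannot hold. If $\alpha=\beta=0$, then (L3) holds with $T=Y-X$ and $l=1$. In the remaining cases, the stated condition is equivalent to (L1), and it is implied by Theorem \ref{T:main}(1).
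\end{proof}

\begin{proof}[Proof of Corollary \ref{C:dec}]
The real Rado condition and the conditions on $I$ in (1) can be checked directly. The existence of a zero of $\tilde P$ in $\Z_p$, and of an admissible zero, are expressed by first-order sentences about the valued field $\Q_p$. These sentences can be computed from $P$ and do not depend on $p$. By a theorem of Ax \cite{Ax}, it is decidable whether such a sentence holds for all primes $p$.
\end{proof}

\end{document}
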